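\documentclass[twocolumn,aps,pra,amsmath,amssymb,notitlepage]{revtex4-1}
\newcommand{\Tr}{\mathrm{Tr}}
\renewcommand{\Im}{\mathrm{Im}\,}
\renewcommand{\Re}{\mathrm{Re}\,}

\begin{document}
\title{Exact bounds for the photo-excitation measurement of Tan's contact\\ at arbitrary laser intensity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive exact two-sided bounds that relate the photo-excitation of a strongly interacting Fermi gas to its equilibrium contact at arbitrary laser intensity. For a smooth pulse, the logarithm of the probability that no pair is lost is enclosed between equilibrium free-energy differences of the unilluminated gas. The bounds hold at any temperature, interaction strength and atom number. They include to all orders the back-action of the light on the contact, which is left out of the relation of Wang, Liu and Hu [Phys. Rev. A \textbf{104}, 063309 (2021)]. A fixed-frequency pulse is shown to measure the equilibrium closed-channel population at a magnetic field within an explicit window around the applied one. A red-to-blue chirp makes this window narrow even for a strong laser, and at zero temperature the bounds merge into an equality as the chirp is lengthened. The results apply directly to the surviving fraction of minority atoms in a polarized gas and to atom counting in small samples.
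\end{abstract}
\maketitle

\section{Introduction}

Since the work of Tan in 2008 \cite{Tan}, it has been known that one quantity, the contact $\mathcal{I}$, ties the short-distance correlations of a resonant Fermi gas to its thermodynamics. The contact also fixes the number of closed-channel molecules \cite{Werner,ZhangLeggett} and the rate of inelastic two-body collisions \cite{BraatenPlatter,BraatenHammer}.

Experimentally, the contact has been obtained from Bragg and radio-frequency spectra \cite{Carcy,Mukherjee}, and from the loss caused by a laser that excites closed-channel molecules \cite{Partridge,Liu}. Wang, Liu and Hu \cite{Wang} expressed this photo-excitation rate through the contact and proposed to improve the measurement with a strong laser. J\"ager and Hecker Denschlag \cite{Jager} used their relation to map the contact across the BEC-BCS crossover with an uncertainty of about $2\%$. They kept the laser weak, so that the gas stayed in equilibrium.

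For a strong laser there is a difficulty. The loss relation \cite{BraatenPlatter,BraatenHammer} contains the contact of the \emph{illuminated} gas, while Ref.~\cite{Wang} inserts the equilibrium value. The light depletes close pairs, so the two differ. Such back-action has been treated order by order in the loss strength \cite{Pan,ZhangTajima}, and the response of the contact to fast driving has been studied through two-body dynamics \cite{Qi,Journeaux,Sharell}. We know of no relation to the equilibrium contact that is controlled at arbitrary intensity in a many-body system at finite temperature.

In this work, we derive such a relation for the probability $P_0$ that a pulse removes no pair. We show that $-\ln P_0$ lies between expressions that contain only the equilibrium contact in a window of magnetic fields. The width of the window is known in advance from the pulse and the temperature. The derivation uses no expansion in the intensity and no approximation for the many-body state. For a weak probe we recover the relations of Refs.~\cite{Werner,Wang}.

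The closest exact results belong to multistate Landau-Zener theory. The Brundobler-Elser formula and the no-go rule \cite{BE,Shytov,Sinitsyn04,Sinitsyn14} fix certain amplitudes after an infinitely long sweep. They lead to survival probabilities that do not depend on the decay of the other level \cite{Akulin} or on the details of a zero-temperature bath \cite{Wubs}. From this literature we borrow the idea of continuing the evolution to complex time. The new step is to choose the contour so that the damping along it is generated by a fixed equilibrium Hamiltonian. This lets us treat thermal states and pulses of finite duration, chirped or not, with bounds that are uniform in the system size.

Section II introduces the model and the observable. The bounds are derived in Sec.~III. In Sec.~IV we apply them to fixed-frequency and chirped pulses and discuss how $P_0$ can be measured. Section V contains our conclusions.

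\section{Model Hamiltonian}

We use the model of Ref.~\cite{Wang} and set $\hbar=1$. Without the laser, the gas has the two-channel Hamiltonian
\begin{align}
H={}&\sum_{\mathbf{k}s}\epsilon_{\mathbf{k}}c^\dagger_{\mathbf{k}s}c_{\mathbf{k}s}
+\sum_{\mathbf{q}}\Big(\frac{\epsilon_{\mathbf{q}}}{2}+\delta_{g0}\Big)\phi^\dagger_{\mathbf{q}}\phi_{\mathbf{q}}\nonumber\\
&+\sum_{\mathbf{q}}\Big[u_0A^\dagger_{\mathbf{q}}A_{\mathbf{q}}+g_0\big(\phi^\dagger_{\mathbf{q}}A_{\mathbf{q}}+\mathrm{h.c.}\big)\Big].
\end{align}
Here $\epsilon_{\mathbf{k}}=k^2/2m$, the operator $A_{\mathbf{q}}=V^{-1/2}\sum_{\mathbf{k}}c_{\mathbf{q}/2-\mathbf{k}\downarrow}c_{\mathbf{q}/2+\mathbf{k}\uparrow}$ removes two atoms, and $\phi_{\mathbf{q}}$ removes a closed-channel molecule. A trap may be added. We work in a finite volume, with a momentum cutoff and fixed total atom numbers, so that all operators are finite matrices. Neither the volume nor the cutoff will appear in the bounds, which therefore survive every limit in which their two sides converge.

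Up to a constant, the bare detuning is $\delta_{g0}=\mu_{ag}(B-B_0)$, with $\mu_{ag}>0$. Let $N_g=\sum_{\mathbf{q}}\phi^\dagger_{\mathbf{q}}\phi_{\mathbf{q}}$. At inverse temperature $\beta=1/k_BT$, the function
\begin{equation}
F(\nu)=-\beta^{-1}\ln Z(\nu),\quad Z(\nu)=\Tr\, e^{-\beta(H+\nu N_g)},
\end{equation}
is the equilibrium free energy at the field $B+\nu/\mu_{ag}$. It is concave. Its derivative $\mathcal{N}(\nu)=F'(\nu)$ is the mean number of closed-channel molecules, and is non-increasing in $\nu$.

In the universal regime, the field enters $F$ through the scattering length $a_s=a_{bg}[1-W/(B-B_0)]$. Tan's relation $\partial F/\partial(1/a_s)=-\mathcal{I}/4\pi m$ then gives \cite{Werner}
\begin{equation}
\mathcal{N}=\frac{R_*}{4\pi}\Big(1-\frac{a_{bg}}{a_s}\Big)^2\mathcal{I},\qquad R_*=\frac{1}{ma_{bg}\Gamma},
\label{WTC}
\end{equation}
where $\Gamma=\mu_{ag}W$. For $^6$Li, $a_{bg}\simeq-1582a_0$, $W\simeq-262$~G and $\mu_{ag}\simeq2\pi\times2.8$~MHz/G \cite{Zurn}, so that $R_*\simeq0.027$~nm.

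The laser couples the molecules, with Rabi frequency $\Omega(t)$, to an excited level of width $\gamma\simeq2\pi\times11.8$~MHz. We denote by $\Delta(t)$ its detuning from the transition between the two-atom threshold and that level. The width $\gamma$ far exceeds the Fermi energy, the temperature and the bandwidth of the pulse envelope. As in Ref.~\cite{Wang}, we may therefore replace the excited level by its complex Stark shift,
\begin{equation}
\sigma(t)=\frac{\Omega^2(t)}{4[\Delta(t)+i\gamma/2]}.
\label{sigma}
\end{equation}
The density matrix then obeys \cite{Reiter}
\begin{equation}
\dot\rho=-i\big(H_{\rm eff}\rho-\rho H_{\rm eff}^\dagger\big)+2|\Im\sigma|\sum_{\mathbf{q}}\phi_{\mathbf{q}}\rho\phi_{\mathbf{q}}^\dagger,
\label{master}
\end{equation}
with $H_{\rm eff}=H+\sigma(t)N_g$. Equation~(\ref{master}) defines our model, and the bounds below are exact for it. Equation~(\ref{WTC}) is needed only to express them through the contact.

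Before the pulse, the gas is in the state $\rho_\beta=e^{-\beta H}/Z(0)$. Each jump in Eq.~(\ref{master}) removes one pair. The probability of no jump is
\begin{equation}
P_0=\Tr\big(S\rho_\beta S^\dagger\big)\equiv e^{-\Lambda},
\label{P0}
\end{equation}
where $S$ is the propagator of $H_{\rm eff}$ from $t=-\infty$ to $+\infty$, in the interaction picture with respect to $H$. We call $\Lambda$ the loss exponent, and measure the strength of the pulse by
\begin{equation}
c=2\int_{-\infty}^{\infty}|\Im\sigma|\,dt=\int_{-\infty}^{\infty}\frac{\Omega^2\gamma\,dt}{4\Delta^2+\gamma^2}.
\label{c}
\end{equation}
To first order in the intensity, both $\Lambda$ and the mean number of lost pairs equal $\Lambda_0=c\,\mathcal{N}(0)$. We now ask what replaces this statement for a strong laser.

\section{Universal bounds for photo-excitation}

\subsection{Evolution in complex time}

Let $z=x+iy$ be a complex time, and consider a closed horizontal strip that contains the real axis. We call a pulse \emph{admissible} in the strip if $\sigma$ continues analytically to a neighborhood of the strip and satisfies, in the strip,
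\begin{equation}
\Im\sigma(z)<0,\qquad |\sigma(z)|\le\frac{\mathrm{const}}{1+x^2}.
\label{adm}
\end{equation}
In words, the pulse must remain dissipative when the time is shifted in the imaginary direction. Examples are given in Sec.~IV.

The propagator defined by
\begin{equation}
i\partial_{z'}U(z',z)=[H+\sigma(z')N_g]\,U(z',z),\quad U(z,z)=1,
\end{equation}
does not depend on the path from $z$ to $z'$ within the strip. Write $U=e^{-iHz'}U_Ie^{iHz}$. The generator of $U_I$ is $\sigma(z)e^{iHz}N_ge^{-iHz}$, and its norm is at most a constant times $(1+x^2)^{-1}$. Vertical segments at large $|x|$ therefore do not contribute. It follows that $U_I\to S^{\pm1}$ as $x'\to\pm\infty$ and $x\to\mp\infty$, whatever the imaginary parts of $z$ and $z'$.

We use the norms $\|X\|_p=[\Tr(X^\dagger X)^{p/2}]^{1/p}$ with $p\ge1$, which are unchanged by unitary factors. If the imaginary parts tend to $y'$ and $y$ in the above limit, then
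\begin{equation}
\|U(z',z)\|_p\to\big\|e^{y'H}S^{\pm1}e^{-yH}\big\|_p .
\label{limit}
\end{equation}

We also need a time-ordered form of a standard norm inequality \cite{Bhatia}. Suppose that $dX/ds=[-iK(s)-M]X$ with $X(0)=1$, where $K(s)$ is continuous and Hermitian and $M$ is a \emph{fixed} Hermitian matrix. Then
\begin{equation}
\|X(\ell)\|_p\le\big\|e^{-\ell M}\big\|_p .
\label{lemma}
\end{equation}
Indeed, $X(\ell)$ is the limit of a product of $n$ factors $e^{-iK(s_j)\ell/n}e^{-M\ell/n}$. H\"older's inequality bounds the norm of this product by $\|e^{-M\ell/n}\|_{np}^n$, which equals $\|e^{-\ell M}\|_p$.

\subsection{Contours of constant damping}

Let us now construct contours on which Eq.~(\ref{lemma}) applies. Define $\Sigma(z)=\int_{-\infty}^z\sigma\,dz$ and
\begin{equation}
R(x,y)=-\Im\Sigma(x+iy)=\int_{-\infty}^x|\Im\sigma(x'+iy)|\,dx'.
\end{equation}
By Eq.~(\ref{adm}), $\partial_xR>0$. By Cauchy's theorem, the integral over a full horizontal line does not depend on $y$. Hence, on every such line, $R$ increases strictly from $0$ to $c/2$.

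Along any contour we have $dU=-i(H\,dz+N_g\,d\Sigma)U$. The Hermitian part of this generator is
\begin{equation}
H\,dy-N_g\,dR .
\label{herm}
\end{equation}
It is proportional to a fixed operator if $R$ varies linearly with $y$. Accordingly, we choose a time $b$ and set
\begin{equation}
0<b\le\beta,\qquad \nu=c/b .
\label{nu}
\end{equation}
For a real number $w$, we define two curves,
\begin{align}
\mathcal{C}_+:\ &R=\nu\,(w+b/2-y), & w<y<w+b/2,\nonumber\\
\mathcal{C}_-:\ &R=\nu\,(y-w+b/2), & w-b/2<y<w .
\end{align}
Each curve is used only when the closure of its range of $y$ lies in the strip. The prescribed value of $R$ is between $0$ and $c/2$, so there is exactly one solution $x(y)$. It is smooth because $\partial_xR>0$. At fixed finite $x$, the continuous function $R$ stays away from $0$ and $c/2$ on the closed range of $y$. Therefore $x(y)\to-\infty$ at the end where $R\to0$, and $x(y)\to+\infty$ at the end where $R\to c/2$.

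We traverse both curves downwards, with $ds=-dy$. The curve $\mathcal{C}_+$ runs from $-\infty+i(w+b/2)$ to $+\infty+iw$. The curve $\mathcal{C}_-$ runs from $+\infty+iw$ to $-\infty+i(w-b/2)$. On $\mathcal{C}_\pm$ we have $dR=\pm\nu\,ds$, and Eq.~(\ref{herm}) becomes
\begin{equation}
-(H\pm\nu N_g)\,ds .
\end{equation}
This generates imaginary-time evolution of the unilluminated gas at a shifted magnetic field.

We apply Eq.~(\ref{lemma}) to a compact part of each curve and then let its ends go to infinity, using Eq.~(\ref{limit}). With $S_w=e^{wH}Se^{-wH}$ and $p=2\beta/b$, the result is
\begin{align}
\big\|S_we^{-bH/2}\big\|_p&\le Z(\nu)^{b/2\beta},\label{n1}\\
\big\|e^{-bH/2}S_w^{-1}\big\|_p&\le Z(-\nu)^{b/2\beta}.\label{n2}
\end{align}

\subsection{Bounds on the loss exponent}

It is convenient to introduce
\begin{equation}
P(w)=\big\|S_w\rho_\beta^{1/2}\big\|_2^2=\sum_{j,k}p_k|S_{jk}|^2e^{2w(E_j-E_k)},
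\label{Pw}
\end{equation}
where $E_k$ and $p_k$ are the energies and thermal weights of the eigenstates of $H$. Then $P(0)=P_0$, and $\ln P(w)$ is convex.

Split $e^{-\beta H/2}=e^{-bH/2}e^{-(\beta-b)H/2}$. For $q=2\beta/(\beta-b)$, the second factor has $q$-norm $Z(0)^{(\beta-b)/2\beta}$, and $1/p+1/q=1/2$. H\"older's inequality and Eq.~(\ref{n1}) give
\begin{equation}
P(w)\le[Z(\nu)/Z(0)]^{b/\beta},
\label{up}
\end{equation}
provided that $w\le y\le w+b/2$ lies in the strip. In the same way, Eq.~(\ref{n2}) gives $\|\rho_\beta^{1/2}S_w^{-1}\|_2^2\le[Z(-\nu)/Z(0)]^{b/\beta}$. The Cauchy-Schwarz inequality applied to $1=\Tr[(\rho_\beta^{1/2}S_w^{-1})(S_w\rho_\beta^{1/2})]$ then yields
\begin{equation}
P(w)\ge[Z(-\nu)/Z(0)]^{-b/\beta},
\label{low}
\end{equation}
provided that $w-b/2\le y\le w$ lies in the strip. The right-hand sides of Eqs.~(\ref{up}) and (\ref{low}) are $e^{-\Lambda_-}$ and $e^{-\Lambda_+}$, respectively, where
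\begin{align}
\Lambda_-&=b\,[F(\nu)-F(0)],\nonumber\\
\Lambda_+&=b\,[F(0)-F(-\nu)].
\label{Lpm}
\end{align}
By concavity, $c\,\mathcal{N}(\nu)\le\Lambda_-\le\Lambda_0\le\Lambda_+\le c\,\mathcal{N}(-\nu)$.

Setting $w=0$, we arrive at our first main result. For a pulse that is admissible in $|y|\le b/2$,
\begin{equation}
\boxed{\ \Lambda_-\le\Lambda\le\Lambda_+ \ }
\label{main1}
\end{equation}
at any intensity.

A chirped pulse may be admissible only above the real axis. The lower bound $\Lambda\ge\Lambda_-$ is unaffected, and convexity supplies an upper bound. We have $P(b/2)^2\le P(0)P(b)$. Using Eq.~(\ref{low}) at $w=b/2$ and Eq.~(\ref{up}) at $w=b$, we obtain our second main result. For a pulse that is admissible in $0\le y\le3b/2$,
\begin{equation}
\boxed{\ \Lambda_-\le\Lambda\le2\Lambda_+-\Lambda_- \ }
\label{main2}
\end{equation}
again at any intensity.

A variant is useful for long pulses. Let the pulse be admissible in $0\le y\le h$ with $h>b/2$. On the line $y=h$ the Hermitian part of the generator is $(\Im\sigma)N_g\le0$, so $S_h$ is a contraction and $P(h)\le1$. Convexity between $w=0$, $b/2$ and $h$ gives
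\begin{equation}
\Lambda_-\le\Lambda\le\frac{\Lambda_+}{1-b/2h}.
\label{main3}
\end{equation}

In the universal regime, Tan's relation turns Eq.~(\ref{Lpm}) into integrals of the equilibrium contact,
\begin{equation}
\Lambda_\pm=\pm\frac{b}{4\pi m}\int_{1/a_s(B)}^{1/a_s(B\mp\delta B)}\mathcal{I}(a,T)\,d(1/a),
\label{contact}
\end{equation}
over a window of half-width
\begin{equation}
\delta B=\frac{c}{\mu_{ag}b}.
\label{window}
\end{equation}

Three extensions are immediate. First, the limit $\beta\to\infty$ gives the bounds at $T=0$, with $F$ the ground-state energy and with $b$ restricted only by the pulse. Second, Eqs.~(\ref{up}) and (\ref{low}) can be averaged over the atom numbers. Since $r^{b/\beta}$ is concave in $r$ and $r^{-b/\beta}$ is convex, Jensen's inequality preserves both. All the bounds thus hold in the grand-canonical ensemble, with $F$ the grand potential. Third, we used only that $N_g$ is Hermitian and non-negative. For a focused beam it may be replaced by the molecule number weighted with the intensity profile.

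\subsection{Weak probe and sharpness}

For a weak probe, $\nu\to0$ and $\Lambda_\pm/\Lambda_0\to1$. With Eq.~(\ref{WTC}), we recover the result of Werner, Tarruell and Castin \cite{Werner}, which is also the weak-field limit of Ref.~\cite{Wang}.

At the next order the back-action appears. For $\Delta=0$, let $G=\int|\Im\sigma|\,e^{iHt}N_ge^{-iHt}dt$. In the Dyson series for $S^\dagger S$, the time-ordered and anti-time-ordered terms combine to give $1-2G+2G^2+O(\Omega^6)$. Hence
\begin{equation}
\Lambda=\Lambda_0-2\big(\langle G^2\rangle-\langle G\rangle^2\big)+O(\Omega^6).
\label{second}
\end{equation}
For comparison, the resonant rate of Ref.~\cite{Wang}, in pairs per unit time, is
\begin{equation}
\frac{\mathcal{N}(0)\,\Omega^2/\gamma}{1+(1-a_{bg}/a_s)^2(\Omega^2/2\gamma\Gamma)^2}.
\label{WLH}
\end{equation}
It has no term of order $\Omega^4$. Its time integral therefore misses the leading correction to $\Lambda$ whenever $G$ fluctuates.

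The window cannot be removed in general. If $H$ commutes with $N_g$, then $P_0=\langle e^{-cN_g}\rangle$, and $\Lambda=\Lambda_-$ exactly for $b=\beta$. At $T=0$, consider a nondegenerate ground state and the resonant pulse of Sec.~IV\,A, for which $b=\pi t_0/2$. Put $s_j=b(E_j-E_0)$. To order $\Omega^4$, Eq.~(\ref{second}) and second-order perturbation theory for $F$ give
\begin{align}
\Lambda_0-\Lambda&=c^2\sum_{j\ne0}|(N_g)_{j0}|^2\frac{s_j^2}{2\sinh^2s_j},\nonumber\\
\Lambda_0-\Lambda_-&=c^2\sum_{j\ne0}|(N_g)_{j0}|^2\frac{1}{s_j}.
\end{align}
The ratio of corresponding terms is below one, as it must be, and reaches $0.38$ at $s_j\simeq1.3$. For such excitations the bound gives the true correction within a factor of three.

Some smoothness of the pulse is also necessary. For a rectangular resonant pulse, the limit $\Omega\to\infty$ is the Zeno limit, in which $P_0$ tends to the initial probability of $N_g=0$. The loss exponent is then independent of the pulse duration. In contrast, for smooth resonant pulses at $T=0$ and fixed peak intensity, $\Lambda_-$ grows linearly with the duration.

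\section{Experimental relevance}

\subsection{Pulses of fixed frequency}

Consider the envelope
\begin{equation}
\Omega^2(t)=\Omega_0^2\,\mathrm{sech}^2(t/t_0)
\label{sech}
\end{equation}
at constant detuning, and let $\theta=\arctan(\gamma/2|\Delta|)$. The argument of $\Delta+i\gamma/2$ is $\theta$ or $\pi-\theta$. For $0<|y|<\pi t_0/2$,
\begin{equation}
\arg\cosh(z/t_0)=\arctan\big[\tanh(x/t_0)\tan(y/t_0)\big]
\label{arg}
\end{equation}
is smaller in modulus than $|y|/t_0$. The pulse is thus admissible in $|y|\le\theta t_0/2$, and Eq.~(\ref{main1}) holds with $b=\min(\beta,\theta t_0)$. On resonance,
\begin{equation}
c=\frac{2t_0\Omega_0^2}{\gamma},\qquad
\mu_{ag}\,\delta B=\max\Big(\frac{4\Omega_0^2}{\pi\gamma},\ c\,k_BT\Big).
\label{fixed}
\end{equation}
At $T>0$ the function $\mathcal{N}$ is continuous. The measured ratio $\Lambda/c$ is therefore \emph{equal} to the equilibrium molecule number at some field in $[B-\delta B,B+\delta B]$.

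The bounds can also be inverted. Apply the same pulse at the two fields $B\pm\delta B$ and at the same temperature, retuning the laser to keep $\Delta$ fixed. Then
\begin{equation}
\frac{\Lambda|_{B+\delta B}}{c}\le\mathcal{N}\big|_B\le\frac{\Lambda|_{B-\delta B}}{c}.
\label{invert}
\end{equation}
Two measurements thus enclose the equilibrium value, with no input from many-body theory.

To see the scales involved, take unitary $^6$Li with $T_F=0.45~\mu$K. Then $k_FR_*\simeq9\times10^{-5}$, and $1/k_Fa_s$ varies at the rate of one unit per $73$~G. At the intensity of Ref.~\cite{Liu}, $\Omega_0^2/\gamma\simeq2\pi\times0.136$~MHz, the first entry in Eq.~(\ref{fixed}) corresponds to only $0.06$~G. At $\Omega_0^2/\gamma\sim|\Gamma|$, the regime proposed in Ref.~\cite{Wang}, it corresponds to about $300$~G and spans the whole crossover.

\subsection{Chirped pulses}

A strong laser can still be used if its frequency is swept from red to blue. Take the envelope (\ref{sech}) and $\Delta=\alpha t$ with $\alpha>0$, so that
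\begin{equation}
\sigma(z)=\frac{\Omega_0^2}{4(\alpha z+i\gamma/2)\cosh^2(z/t_0)}.
\end{equation}
The pole at $z=-i\gamma/2\alpha$ lies below the real axis. For $x\ge0$ and $0\le y\le\pi t_0/4$, the argument of $\alpha z+i\gamma/2$ lies in $(0,\pi/2]$. By Eq.~(\ref{arg}), that of $\cosh^2(z/t_0)$ lies in $[0,\pi/2)$. Hence $\Im\sigma<0$. The symmetry $\sigma(-z^*)=-\sigma(z)^*$ extends this to $x<0$.

The pulse is therefore admissible in $0\le y\le\pi t_0/4$ for all $\Omega_0$, $\alpha$ and $\gamma$. Equation~(\ref{main2}) holds with $b=\min(\beta,\pi t_0/6)$. Since Eq.~(\ref{c}) gives $c<\pi\Omega_0^2/2\alpha$, we find
\begin{equation}
\mu_{ag}\,\delta B\le\max\Big(\frac{3\Omega_0^2}{\alpha t_0},\ c\,k_BT\Big).
\label{chirp}
\end{equation}
Compared with Eq.~(\ref{fixed}), the linewidth has been replaced by the range $\alpha t_0$ of the sweep. The resonant coupling $\Omega_0^2/\gamma$ no longer limits the accuracy.

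At $T=0$, let $t_0\to\infty$ at fixed $\Omega_0$ and $\alpha$. Then $c\to\pi\Omega_0^2/2\alpha$ and $\nu\to0$. Equation~(\ref{main2}) implies $|\Lambda-\Lambda_0|\le2c[\mathcal{N}(-\nu)-\mathcal{N}(\nu)]$. Wherever $\mathcal{N}$ is continuous, the bounds close and we obtain
\begin{equation}
-\ln P_0=\frac{\Omega_0^2R_*}{8\alpha}\Big(1-\frac{a_{bg}}{a_s}\Big)^2\mathcal{I}.
\label{equality}
\end{equation}
This is linear in the intensity, independent of $\gamma$, and contains the \emph{unperturbed} contact. For a finite system and an infinite sweep, it is the form expected from the Brundobler-Elser formula and the no-go rule \cite{BE,Sinitsyn14}. Our derivation adds an error bound for finite pulses that requires no energy gap. For $\Lambda$ per unit volume, the thermodynamic limit may thus be taken before $t_0\to\infty$.

At $T>0$, a pulse with $t_0\ge6\beta/\pi$ allows $b=\beta$, and Eq.~(\ref{main3}) tends to Eq.~(\ref{main1}) as $t_0\to\infty$. Near unitarity, Eqs.~(\ref{WTC}) and (\ref{window}) give, to first order in $\delta B$,
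\begin{equation}
\delta\Big(\frac{1}{k_Fa_s}\Big)=\frac{2\pi k_F}{\mathcal{I}}\,\Lambda_0\,\frac{T}{T_F}.
\label{dx}
\end{equation}
The laser and resonance parameters enter only through the signal $\Lambda_0$.

As an estimate, take $N=100$ atoms at $T_F=0.45~\mu$K and $T=0.17\,T_F$, with $\mathcal{I}\simeq3Nk_F$ \cite{Carcy,Mukherjee}. A signal $\Lambda_0=1.5$ requires $c\simeq690$. For $\Omega_0^2/\gamma=2\pi\times20$~MHz, this is reached with $\alpha\simeq2\pi\times3.4$~MHz/$\mu$s and $t_0=0.2$~ms, assuming that no other line lies within the sweep. The window is then $\delta B\simeq0.4$~G, or $\delta(1/k_Fa_s)\simeq0.005$. A fixed-frequency pulse with the same peak intensity has $\delta B\ge9$~G.

\subsection{Access to the loss exponent}

Let $n$ be the number of lost pairs. We see three ways to reach $\Lambda$.

For one minority atom in a Fermi sea of any size, $n$ is either $0$ or $1$, so that $\langle n\rangle=1-P_0$ exactly. In a highly polarized gas of independent impurities, $P_0$ is simply the fraction of minority atoms that survive the pulse. Our bounds then apply to an ordinary loss measurement and determine the contact of the Fermi polaron \cite{Yan}. With $\mathcal{I}\simeq4k_F$ per impurity, $\Lambda_0=0.5$ and $T=0.1\,T_F$, Eq.~(\ref{dx}) gives a window of about $0.08$ in $1/k_Fa_s$.

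In a small balanced sample with a known atom number \cite{Serwane}, $P_0$ is the fraction of runs in which that number is unchanged. The useful range is $\Lambda$ of order one, as in the estimate above.

In a non-degenerate gas, the loss of two pairs requires at least four atoms, as also used in Ref.~\cite{ZhangTajima}. At fixed volume and small fugacity $\zeta$, we have $1-P_0=O(\zeta^2)$ and $\langle n\rangle=1-P_0+O(\zeta^4)$. It follows that $\langle n\rangle=\Lambda+O(\zeta^4)$. Up to terms of fourth order in the fugacity, the bounds therefore hold for the mean loss itself, at any intensity.

For a large, degenerate and balanced cloud, the bounds on $\Lambda$ remain valid, but $P_0$ is exponentially small unless the probe is weak or local. The mean loss then also depends on the heating caused by earlier losses. We have not obtained bounds on it beyond the cases above.

\section{Conclusions}

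We have shown that the probability of losing no pair in a smooth photo-excitation pulse is bounded from both sides by equilibrium free energies, and hence by the equilibrium Tan contact. Within the standard model of the experiment, Eqs.~(\ref{main1}) and (\ref{main2}) hold at any intensity, temperature, interaction strength and atom number. They reduce to the known relations \cite{Werner,Wang} for a weak probe, and for a strong one they confine the entire effect of the back-action to an explicit window of magnetic fields. A red-to-blue chirp narrows this window to a thermal limit, which vanishes at zero temperature. A strong laser can thus give a contact measurement with a guaranteed bound on the back-action error. Extending the bounds to the mean loss of a large balanced superfluid remains an open problem.

\end{document}
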